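\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\vb}{\mathrm{vb}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\title{Approximate Carath\'eodory bounds from balancing $k$ vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For symmetric convex bodies $P,Q\subseteq\R^m$, let $\ac_k(P,Q)$ be the worst error in $\|\cdot\|_Q$ when a point in the convex hull of a set $X\subseteq P$ is approximated by an average of $k$ points of $X$. Let $\vb_k(P,Q)$ be the worst discrepancy of $k$ vectors from $P$. Reis and Rothvoss bounded $\ac_k$ by a series over $\vb_{2k},\vb_{4k},\ldots$. We prove that $\ac_k(P,Q)\le O(\vb_k(P,Q)/k)$ for all $P$, $Q$ and $k$.

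The bound extends to the colorful problem, where it is tight up to a constant for every pair of bodies. For the original problem it is tight up to $O(\log k)$, and we show that a gap of order $(\log k)^{1/10}$ can occur. Finally, we determine $\ac_k(B_p^m,B_q^m)$ up to a universal constant for all $1\le p,q\le\infty$ and all $k$ and $m$.
\end{abstract}

\section{Introduction}

By Carath\'eodory's Theorem, $m+1$ points of a set $X\subseteq\R^m$ suffice to represent any given point of $\conv(X)$. With fewer points, or with equal weights, one has to accept an error. For symmetric convex bodies $P,Q\subseteq\R^m$ the worst error is
\[
 \ac_k(P,Q):=\sup_{X\subseteq P,\ z\in\conv(X)}\ \inf_{v_1,\ldots,v_k\in X}\Big\|z-\frac1k\sum_{i=1}^kv_i\Big\|_Q,
\]
where points may be repeated and $\|\cdot\|_Q$ is the norm with unit ball $Q$. We write $B_p^m$ for the unit ball of $\|\cdot\|_p$. We use $\lesssim$ and $\asymp$ for inequality and equality up to universal constants.

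Maurey's sampling argument \cite{Pis81} gives $\ac_k(B_p^m,B_p^m)\lesssim\sqrt{p/k}$ for $p\ge2$. Barman \cite{Bar15} applied this estimate to Nash equilibria and dense subgraphs, and Mirrokni et al.\ \cite{MLVW17} showed that no better bound can be independent of $m$.

Discrepancy theory offers a way to beat independent sampling. Define the \emph{vector balancing constants}
\[
 \vb_n(P,Q):=\sup_{v_1,\ldots,v_n\in P}\ \min_{x\in\{-1,1\}^n}\Big\|\sum_{i=1}^nx_iv_i\Big\|_Q,\qquad \vb(P,Q):=\sup_n\vb_n(P,Q).
\]
Dadush et al.\ \cite{DNTT18} observed that the rounding method of Lov\'asz, Spencer and Vesztergombi \cite{LSV86} yields $\ac_k(P,Q)\lesssim\vb(P,Q)/k$. This is wasteful for $k\ll m$, and Reis and Rothvoss refined it as follows.

\begin{theorem}[\cite{RR22}; for (B) see also \cite{RR23}]\label{thm:RR}\mbox{}
\begin{enumerate}
\item[(A)] For all symmetric convex bodies, $\ac_k(P,Q)\le4\sum_{\ell\ge1}\vb_{k2^\ell}(P,Q)/(k2^\ell)$.
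\item[(B)] For $2\le p\le q\le\infty$ and $n\le m$,
\[
 \vb_n(B_p^m,B_q^m)\lesssim\frac{\sqrt{\min\{p,\log(2m/n)\}}}{\frac12-\frac1p+\frac1q}\cdot n^{1/2-1/p+1/q}.
\]
\end{enumerate}
\end{theorem}

Their bound on $\ac_k(B_p^m,B_q^m)$ is the combination of (A) and (B). Two questions remain.
\begin{itemize}
\item \emph{Is the series necessary?} It involves up to $m$ vectors and can exceed its first term by a factor of order $\log(m/k)$, as it does for $P=Q=B_1^m$. One would like to know whether $\ac_k\asymp\vb_k/k$ for all bodies.
\item \emph{What is the true error for $\|\cdot\|_p$-norms?} The denominator in (B) vanishes at $(p,q)=(2,\infty)$, and the ranges $p<2$ and $q<p$ are not covered. Moreover, the lower bound in \cite{RR22} is for $\vb_n$ and not for $\ac_k$.
\end{itemize}
Part of the second question has been answered by the recent proof of the Koml\'os conjecture, due to Guo, Fang and Lu and simplified by Karingula and Lovett \cite{KL26}.

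\begin{theorem}[{\cite[Theorem 1.1]{GFL26}}]\label{thm:komlos}
For every $m$ one has $\vb(B_2^m,B_\infty^m)\le3\sqrt{2\pi}$.
\end{theorem}

Hence $\ac_k(B_2^m,B_\infty^m)\lesssim1/k$, which was asked in \cite{RR22}. Theorem~\ref{thm:komlos} also removes the denominator from (B) when $p=2$ or $n=m$; see Ercan \cite{Erc26}.

\subsection{Our contribution}

Our main result removes the series. It holds even if each of the $k$ points has to come from its own set. Define the \emph{colorful} constant
\[
 \cb_k(P,Q):=\sup_{\substack{X_1,\ldots,X_k\subseteq P\\ z_i\in\conv(X_i)}}\ \inf_{v_i\in X_i}\Big\|\sum_{i=1}^k(z_i-v_i)\Big\|_Q .
\]

\begin{theorem}\label{thm:main}
For all symmetric convex bodies $P,Q\subseteq\R^m$ and all $k\ge1$ one has $\vb_k(P,Q)\le\cb_k(P,Q)\lesssim\vb_k(P,Q)$. In particular,
\[
 \ac_k(P,Q)\lesssim\frac{\vb_k(P,Q)}{k}.
\]
\end{theorem}

The closest earlier colorful result is that of Ambrus and Bozzai \cite[Section 7]{AB24}, whose bound is in terms of the unrestricted constant $\vb(P,Q)$. The proof of Theorem~\ref{thm:RR}(A) halves the support of a convex combination repeatedly and pays for each halving. We instead move a constant fraction of the \emph{weight} onto $O(k)$ points in one step. The remaining weight, and with it the error, then decays geometrically.

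It is natural to expect a matching lower bound on $\ac_k$. It holds up to a logarithmic factor, but is false as it stands, because repeating points can help.

\begin{theorem}\label{thm:converse}\mbox{}
\begin{enumerate}
\item[(A)] For all $P,Q$ and $k$ one has $\vb_k(P,Q)\lesssim\log(2k)\cdot k\,\ac_k(P,Q)$.
\item[(B)] For infinitely many $m$ there is a symmetric convex body $Q\subseteq\R^m$ such that $\ac_k(B_1^m,Q)\lesssim1/k$ for every $k$, while $\vb_m(B_1^m,Q)\gtrsim(\log m)^{1/10}$.
\end{enumerate}
\end{theorem}

Part (A) is a short consequence of \cite{DNTT18}; the new content is (B). We do not determine the best exponent of the logarithm, which lies between $1/10$ and $1$.

For $\|\cdot\|_p$-norms there is no gap. Logarithms are to base $2$, and $t_+:=\max\{t,0\}$.

\begin{theorem}\label{thm:lp}
Let $1\le p,q\le\infty$, let $k,m\ge1$ and put $n:=\min\{k,m\}$. Then
\[
 k\,\ac_k(B_p^m,B_q^m)\asymp\vb_k(B_p^m,B_q^m)\asymp
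 \sqrt{\min\Big\{p,q,n,\log\frac{2m}{n}\Big\}}\cdot n^{(\frac12-\frac1p)_++\frac1q}\Big(\frac mn\Big)^{(\frac1q-\frac1p)_+},
\]
with constants independent of $p$ and $q$.
\end{theorem}

In particular, the denominator in Theorem~\ref{thm:RR}(B) can always be dropped. The new ingredients here are a uniform upper bound for $2<p<4$ and $n\ll m$, and a lower bound that survives repetition. Theorems~\ref{thm:converse}(B) and~\ref{thm:lp} use the preprints \cite{GFL26,KL26}. Theorem~\ref{thm:main} does not.

\section{Preliminaries}

We write $A_i$ for the rows and $A^j$ for the columns of a matrix $A$, and $\Pi_E$ for the orthogonal projection onto a subspace $E$.

\paragraph{Vector balancing.} The quantity $\vb_n$ is nondecreasing and subadditive in $n$, so
\begin{equation}\label{eq:subadd}
 \vb_n(P,Q)\le(1+n/k)\,\vb_k(P,Q).
\end{equation}
Also $\vb_n(P,Q)\le2\,\vb_m(P,Q)$ for all $n$, by \cite{LSV86}. We need two more results. Here $d_{TV}$ denotes total variation distance.

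\begin{theorem}[\cite{DNTT18}]\label{thm:DNTT}
For symmetric convex bodies $P,Q\subseteq\R^d$,
\[
 \vb(P,Q)\lesssim\log(2d)\cdot\sup_A\ \vol_j\big(\{x\in\R^j:\|Ax\|_Q\le1\}\big)^{-1/j},
\]
where $A$ ranges over the matrices with $j\le d$ linearly independent columns from $P$.
\end{theorem}

\begin{lemma}[{\cite[Lemma 1.4]{KL26}}]\label{lem:KL}
Let $Z$ be a finitely supported random vector with mean zero, and suppose that $d_{TV}(Z,Z+6v_i)\le1/3$ for $i=1,\ldots,n$. Then $\sum_ix_iv_i\in\conv(\supp Z)$ for some $x\in\{-1,1\}^n$.
\end{lemma}

\paragraph{Shattering.} A family $\mathcal F\subseteq\{-1,1\}^S$ \emph{shatters} $T\subseteq S$ if every sign pattern on $T$ extends to a member of $\mathcal F$. By the Sauer--Shelah Lemma, a family that shatters no set of size $k\le|S|$ has at most $(e|S|/k)^k$ members.

\paragraph{Gaussian estimates.} Let $g$ be a standard Gaussian vector. We use the following facts; see \cite{Ver18}.
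\begin{itemize}
\item (Concentration) If $f$ is $\Lambda$-Lipschitz, then $\Pr[f(g)\ge\E f(g)+t]\le e^{-t^2/(2\Lambda^2)}$.
\item (Sudakov) If $z_1,\ldots,z_N$ have pairwise distances at least $\delta$, then $\E\max_i\inn g{z_i}\gtrsim\delta\sqrt{\log N}$.
\item A $d\times n$ standard Gaussian matrix $G$ with $d\le n$ has $\Pr[\|G\|_\op>3\sqrt n]\le e^{-n/2}$.
\end{itemize}

\section{Reduction to balancing $k$ vectors}

In this section we prove Theorem~\ref{thm:main}. Abbreviate $\beta:=\vb_k(P,Q)$ and $N:=16k$. Call a sequence $u_1,\ldots,u_N$ \emph{good} if there is an $x\in[0,1]^N$ with $\sum_lx_l=k$ and $\|\sum_lx_lu_l\|_Q\le2\beta$. Our first lemma says that random signs almost suffice, provided that the vectors may be reweighted.

\begin{lemma}\label{lem:signs}
For $u_1,\ldots,u_N\in2P$ and uniformly random $\sigma\in\{-1,1\}^N$, the sequence $\sigma_1u_1,\ldots,\sigma_Nu_N$ is good with probability at least $15/16$.
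\end{lemma}

\begin{proof}
Suppose that the sequence is not good. By separation there is a $y$ with $\inn y\cdot\le\|\cdot\|_Q$ and $\sum_lx_l\sigma_l\inn y{u_l}>2\beta$ for all $x\in[0,1]^N$ of sum $k$. So the $k$ smallest of the numbers $\sigma_l\inn y{u_l}$ add up to more than $2\beta$. The other $15k$ indices therefore form a set $S$ with
\begin{equation}\label{eq:margin}
 \sigma_l\inn y{u_l}>2\beta/k\qquad\text{for all }l\in S.
\end{equation}
For fixed $S$, let $\mathcal F_S\subseteq\{-1,1\}^S$ consist of the patterns that satisfy \eqref{eq:margin} for some $y$ with $\inn y\cdot\le\|\cdot\|_Q$. Any $k$ of the vectors $u_l$ have a signed sum of norm at most $2\beta$, and by \eqref{eq:margin} those signs do not extend to a member of $\mathcal F_S$. Thus $\mathcal F_S$ shatters no set of size $k$. The number of bad $\sigma$ is at most
\[
 \binom{16k}{k}\cdot2^k\cdot(15e)^k\le(480e^2)^k\le2^{12k}\le2^N/16.\qedhere
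\]
\end{proof}

By Carath\'eodory's Theorem we may assume that $X_1,\ldots,X_k$ are finite. List their points as the columns of a matrix $A$, indexed by a disjoint union $\Omega=\Omega_1\cup\cdots\cup\Omega_k$ of \emph{color classes}. For $\lambda,\lambda'\in\R_{\ge0}^\Omega$ write $\lambda\sim\lambda'$ if $\lambda(\Omega_i)=\lambda'(\Omega_i)$ for all $i$, where $\lambda(\Omega_i):=\sum_{j\in\Omega_i}\lambda_j$. The next lemma is the key step. It uses a second, independent sample, as in the symmetrization argument of Vapnik and Chervonenkis.

\begin{lemma}\label{lem:step}
Let $\lambda\in\R^\Omega_{\ge0}$ and $\rho:=\|\lambda\|_1$. There are $\alpha,\lambda'\in\R_{\ge0}^\Omega$ with $\alpha+\lambda'\sim\lambda$ and
\[
 |\supp(\alpha)|\le N,\qquad\|\lambda'\|_1\le\frac{33}{34}\rho,\qquad\|A(\alpha+\lambda'-\lambda)\|_Q\le\frac{2\rho}{17k}\beta .
\]
\end{lemma}

\begin{proof}
Assume $\rho>0$ and put $\tau:=\rho/(17k)$. Since $\sum_i\lfloor\lambda(\Omega_i)/\tau\rfloor\ge N$, we can choose colors $c_1,\ldots,c_N$ so that color $i$ occurs at most $\lambda(\Omega_i)/\tau$ times. For each $l$, draw $I_l,J_l\in\Omega_{c_l}$ independently, with probabilities proportional to $\lambda$.

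The vectors $u_l:=A^{I_l}-A^{J_l}\in2P$ are independent and symmetric. By Lemma~\ref{lem:signs} they form a good sequence with probability at least $15/16$. Let $x=x(I,J)$ be a witness if they do, and let $x:=0$ otherwise. Fix an outcome of $I$ with $\E_J[\sum_lx_l]\ge k/2$, and define
\[
 \alpha:=\tau\E_J\Big[\sum_lx_le_{I_l}\Big],\qquad\nu:=\tau\E_J\Big[\sum_lx_le_{J_l}\Big],\qquad\lambda':=\lambda-\nu .
\]
Then $\alpha$ is supported on $\{I_1,\ldots,I_N\}$, and $\alpha\sim\nu$ because $I_l$ and $J_l$ have the same color. The choice of the colors gives $\nu_j\le\tau\sum_l\Pr[J_l=j]\le\lambda_j$, so $\lambda'\ge0$. Moreover $\|\nu\|_1\ge\tau k/2=\rho/34$. Finally, $A(\alpha-\nu)=\tau\E_J[\sum_lx_lu_l]$ has norm at most $2\tau\beta$.
\end{proof}

Iterating the lemma produces weights that need not be sparse, but that decay quickly. This is enough for the bit-by-bit rounding of \cite{LSV86}, once that is made unbiased.

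\begin{lemma}\label{lem:round}
Let $\lambda\in\R_{\ge0}^\Omega$ with $\lambda(\Omega_i)=1$ for all $i$. There is an $a\in\{0,1\}^\Omega$ with $a\sim\lambda$ and $\|A(a-\lambda)\|_Q\lesssim\big(1+\frac1k\sum_j\sqrt{\lambda_j}\big)\beta$.
\end{lemma}

\begin{proof}
There are finitely many candidates for $a$, so by continuity we may assume that $\lambda\in2^{-L}\Z^\Omega$ for some $L$. Put $\lambda^{(L)}:=\lambda$.

Suppose that $\ell\ge1$ and that $\lambda^{(\ell)}\in2^{-\ell}\Z_{\ge0}^\Omega$ satisfies $\lambda^{(\ell)}\sim\lambda$. In each color class an even number of the integers $2^\ell\lambda_j^{(\ell)}$ are odd. Pair these indices within their classes, and call the pairs $(j_1,j_1'),\ldots,(j_t,j_t')$. By \eqref{eq:subadd} there are signs with
\[
 \Big\|\sum_ix_i(A^{j_i}-A^{j_i'})\Big\|_Q\le(2+2t/k)\beta\le\big(2+|\supp(\lambda^{(\ell)})|/k\big)\beta .
\]
Set $\lambda^{(\ell-1)}:=\lambda^{(\ell)}\pm2^{-\ell}\sum_ix_i(e_{j_i}-e_{j_i'})$, with a uniformly random sign. This vector lies in $2^{-(\ell-1)}\Z^\Omega_{\ge0}$ and has the same weight in each class.

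We have $\E\lambda^{(\ell)}=\lambda$ for all $\ell$. Hence $\Pr[\lambda^{(\ell)}_j>0]\le\min\{1,2^\ell\lambda_j\}\le2^{\ell/2}\sqrt{\lambda_j}$. For $a:=\lambda^{(0)}$ we obtain
\[
 \E\|A(a-\lambda)\|_Q\le\sum_{\ell\ge1}2^{-\ell}\Big(2+\frac{2^{\ell/2}}k\sum_j\sqrt{\lambda_j}\Big)\beta,
\]
which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\sum_iz_i=A\lambda^{(0)}$ with $\lambda^{(0)}\ge0$ and $\lambda^{(0)}(\Omega_i)=1$ for all $i$. For $t=0,1,\ldots$ apply Lemma~\ref{lem:step} to $\lambda^{(t)}$, and call the output $\alpha^{(t)},\lambda^{(t+1)}$. Then $\|\alpha^{(t)}\|_1\le\|\lambda^{(t)}\|_1\le(33/34)^tk$. So $\lambda^*:=\sum_t\alpha^{(t)}$ converges, $\lambda^*\sim\lambda^{(0)}$, and $\|A(\lambda^*-\lambda^{(0)})\|_Q\le4\beta$. By Cauchy--Schwarz,
\[
 \sum_j\sqrt{\lambda_j^*}\le\sum_t\sum_j\sqrt{\alpha_j^{(t)}}\le\sum_t\sqrt{N\cdot(33/34)^tk}\lesssim k .
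\]
Lemma~\ref{lem:round} now selects one point of each color with total error $O(\beta)$. Thus $\cb_k\lesssim\vb_k$. Taking $X_i=\{v_i,-v_i\}$ and $z_i=0$ gives $\vb_k\le\cb_k$. Taking $X_i=X$ and $z_i=z$ gives $k\,\ac_k\le\cb_k$.
\end{proof}

\begin{remark}
Colorings are needed only in Lemma~\ref{lem:round}, and only for $k$ vectors at a time. Once $I$ is sampled, finding $\alpha$ and $\lambda'$ in Lemma~\ref{lem:step} is a convex feasibility problem. By Markov's inequality it is feasible with probability at least $7/8$. One may stop after $O(\log|\Omega|)$ rounds, since the remaining weights then satisfy $\sum_j\sqrt{\lambda_j}\le k$.
\end{remark}

\section{Vector balancing between $\|\cdot\|_p$-balls}

Let $\Phi$ denote the right-hand side in Theorem~\ref{thm:lp}. In this section we show that $\vb_n(B_p^m,B_q^m)\lesssim\Phi$ for $n\le m$.

\subsection{The range $2\le p\le4$}

Following \cite{GFL26}, which builds on work of Smirnov and Vershynin, we look for a density that changes little under shifts. Their density is a product on $\R^m$. Ours lives on the space $\R^n$ of colorings, where a Gaussian factor makes the short rows of the matrix cheap.

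\begin{lemma}\label{lem:p24}
Let $2\le p\le4$ and $A^1,\ldots,A^n\in B_p^m$. There is an $x\in\{-1,1\}^n$ with $\|Ax\|_\infty\lesssim n^{1/2-1/p}$ and $\|Ax\|_p\lesssim\sqrt n$.
\end{lemma}

\begin{proof}
Put $B:=n^{1/p-1/2}A$ and $\sigma_i:=\|B_i\|_2$, and discard zero rows. Then
\begin{equation}\label{eq:rows}
 \|B^j\|_p^2\le n^{2/p-1}\qquad\text{and}\qquad\sum_i\sigma_i^p\le n^{p/2-1}\sum_i\|B_i\|_p^p\le n .
\end{equation}
Let $\psi(t):=(1-t^4)_+^3$, which is even, log-concave and $C^2$. On $(-1,1)$ the function $\phi:=-\ln\psi$ has second derivative $\phi''(t)=(36t^2+12t^6)/(1-t^4)^2$. This increases with $|t|$ and satisfies $\phi''(t)\psi(t)\le48t^2$. Let $Z\in\R^n$ have density
\[
 f(z)\ \propto\ e^{-\|z\|_2^2/2}\prod_i\psi(\inn{B_i}z),
\]
and put $Y_i:=\inn{B_i}Z$.

The density of $Y_i$ is proportional to $\psi(t)e^{-t^2/(2\sigma_i^2)}h_i(t)$, where $h_i$ is a marginal of an even log-concave function. By Pr\'ekopa's theorem $h_i$ is even and log-concave, so it is nonincreasing in $|t|$. By Chebyshev's association inequality, deleting the factor $h_i$ and renormalizing can only increase the expectation of a nondecreasing function of $|t|$. Treating $\sigma_i\le1$ and $\sigma_i>1$ separately, we get
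\[
 \E\phi''(Y_i)\lesssim\min\{1,\sigma_i^2\}\le\sigma_i^{p-2}\qquad\text{and}\qquad\E|Y_i|^p\lesssim\sigma_i^p .
\]
Since $f$ is $C^2$ and $\int\partial_j^2f=0$, we have $\int_{f>0}(\partial_jf)^2/f=\E[-\partial_j^2\ln f(Z)]$. Cauchy--Schwarz, H\"older's inequality and \eqref{eq:rows} give
\[
 \Big(\int|\partial_jf|\Big)^2\le1+\sum_iB_{ij}^2\E\phi''(Y_i)\lesssim1+\|B^j\|_p^2\Big(\sum_i\sigma_i^p\Big)^{1-2/p}\le2 .
\]
Hence there is a universal $\delta>0$ with $d_{TV}(Z,Z+6\delta e_j)\le0.3$ for all $j$.

Also $\E\|BZ\|_p^p\lesssim n$. So for a universal $C$ and a large enough radius $r$, the vector $Z$ lies with probability at least $0.99$ in the symmetric convex body
\[
 K:=\{z:\|Bz\|_\infty\le1,\ \|Bz\|_p\le Cn^{1/p},\ \|z\|_2\le r\}.
\]
Condition on $Z\in K$, which raises the distances to at most $0.32$. Then round to the nearest point of $\frac\delta M\Z^n$ for an integer $M$, which does not raise them and preserves symmetry. Lemma~\ref{lem:KL} with $v_j=\delta e_j$ gives a sign vector $x$ with $\delta x\in K+\frac\delta MB_\infty^n$. Some $x$ occurs for infinitely many $M$, and it satisfies $\delta x\in K$.
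\end{proof}

\subsection{All remaining exponents}

Suppose first that $p\le q$.
\begin{itemize}
\item For $p\ge4$, the denominator in Theorem~\ref{thm:RR}(B) is at least $1/4$. This proves the bound unless the minimum in $\Phi$ equals $n$. In that case $n^{1/p}\le2$, and the trivial bound $\vb_n\le n$ suffices.
\item For $2\le p\le4$, combine Lemma~\ref{lem:p24} with $\|y\|_q\le\|y\|_p^{p/q}\|y\|_\infty^{1-p/q}$.
\item For $p\le2\le q$, the inclusion $B_p^m\subseteq B_2^m$ gives the bound $O(n^{1/q})$.
\item For $p\le q\le2$, random signs give $\E\|Ax\|_q^q\le\sum_i\|A_i\|_2^q\le\sum_i\|A_i\|_q^q\le n$.
\end{itemize}
If $q<p$, let $r$ be the point of $[q,p]$ closest to $2$. Then $r\le2q$ and $\max\{\frac12,\frac1r\}=\max\{\frac12,\frac1p\}$. H\"older's inequality and the cases above yield
\begin{align*}
 \vb_n(B_p^m,B_q^m)&\le m^{1/q-1/p}\,\vb_n(B_r^m,B_r^m)\\
 &\lesssim m^{1/q-1/p}\sqrt{\min\{r,n,\log(2m/n)\}}\;n^{\max\{1/2,1/p\}}\lesssim\Phi .
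\end{align*}

\section{Tight Carath\'eodory bounds for $\|\cdot\|_p$-norms}

Matrices that are merely hard to color need not give lower bounds on $\ac_k$. The classical volume bound does, because it applies to all integer vectors.

\begin{lemma}\label{lem:volume}
Let $A$ have $j\le k$ linearly independent columns from $P$, and put $K:=\{x\in\R^j:\|Ax\|_Q\le1\}$. Then $\Z^j+k\,\ac_k(P,Q)\,K=\R^j$. In particular, $k\,\ac_k(P,Q)\ge\vol_j(K)^{-1/j}$.
\end{lemma}

\begin{proof}
For $w\in[0,1]^j$, the point $\frac1kAw$ lies in the convex hull of $X:=\{0,A^1,\ldots,A^j\}$. So some $a\in\Z^j$ has $\|A(w-a)\|_Q\le k\,\ac_k(P,Q)$. A set whose integer translates cover $\R^j$ has volume at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Theorem~\ref{thm:main} and the previous section give $k\,\ac_k\lesssim\vb_k\le2\,\vb_n\lesssim\Phi$. It remains to show that $k\,\ac_k\gtrsim\Phi$.

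Let $\ell:=\lfloor\min\{p,q,n,\log(2m/n)\}\rfloor\ge1$, and let $h$ be the power of two with $n/2<h\ell\le n$. Note that $h2^{\ell-1}\le m$. We use three ingredients.
\begin{itemize}
\item $W$ is the $2^{\ell-1}\times\ell$ matrix whose rows are the sign vectors with first entry $1$. Its columns have $\|\cdot\|_p$-norm at most $2$, and $\|Wy\|_q\ge\|y\|_1$ for all $y$.
\item $H$ is $h^{-1/p}$ times an $h\times h$ Hadamard matrix if $p\ge2$, and the $h\times h$ identity otherwise. Its columns lie in $B_p^h$, and it equals $h^{(1/2-1/p)_+}$ times an orthogonal matrix.
\item $b:=1$ if $p\le q$, and $b:=\lfloor m/(h2^{\ell-1})\rfloor\ge2^{-\ell}m/n$ otherwise. Since $\ell\le q$, in both cases $b^{1/q-1/p}\ge\frac12(m/n)^{(1/q-1/p)_+}$.
\end{itemize}
Let $A$ consist of $b$ stacked copies of $\frac12b^{-1/p}H\otimes W$, padded with zero rows. It has $j:=h\ell\le k$ independent columns in $B_p^m$, and
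\[
 \|Ax\|_q\ge\tfrac12\,b^{1/q-1/p}\,h^{1/q-1}\,\|(H\otimes I_\ell)x\|_1 .
\]
As $\vol_j(B_1^j)\le(2e/j)^j$, Lemma~\ref{lem:volume} gives
\[
 k\,\ac_k(B_p^m,B_q^m)\gtrsim b^{1/q-1/p}\cdot\ell\cdot h^{(1/2-1/p)_++1/q}\gtrsim\Phi .
\]
The last step uses $h\ge n/(2\ell)$ and $\ell^{1/q}\le2$.
\end{proof}

\section{Lower bounds for general bodies}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(A)]
Given $k$ vectors in $P$, apply Theorem~\ref{thm:DNTT} to the sections of $P$ and $Q$ by their span. Then bound each volume term by Lemma~\ref{lem:volume}.
\end{proof}

The rest of the section proves part (B). The norm will have $L$ levels, and each level forces a constant error on every coloring. The levels are coupled by Gaussian matrices, too weakly for a coloring to benefit. A sparse vector with large entries on one level, however, can cancel the errors on all earlier levels.

\subsection{The construction}

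Let $C_0$ be a large integer constant and let $L$ be sufficiently large in terms of $C_0$. Hidden constants do not depend on $C_0$ until it is fixed. Put
\[
 R:=2^{C_0L^9},\qquad n_j:=R^{400L+4j}\quad(1\le j\le L),\qquad m:=\sum_jn_j,\qquad w:=\frac1{6\sqrt L}.
\]
Then $\log m=\Theta(C_0L^{10})$, $n_1\ge m^{0.99}$, $R=m^{o(1)}$ and $\log m=R^{o(1)}$.

Split the coordinates of $\R^m$ into \emph{levels} of sizes $n_1,\ldots,n_L$. Write $x_{[j]}$ for the projection of $x$ onto level $j$, and similarly $x_{[<j]}$ and so on. Let $D$ be the diagonal matrix that multiplies level $j$ by $n_j^{-1/2}$. For $j\ge2$, let $G_j$ be independent standard Gaussian matrices that map level $j$ to the sum of the levels before $j$. Define
\[
 \Psi x:=Dx+\sum_{j=2}^L\frac w{n_j}G_jx_{[j]},\qquad\|x\|_Q:=\|D\Psi x\|_1,\qquad|x|:=\sum_j\frac{\|x_{[j]}\|_2}{\sqrt{n_j}} .
\]
The matrix $\Psi$ is triangular and invertible, so $\|\cdot\|_Q$ is a norm. We have $\|Dy\|_1\le\sqrt L\|y\|_2$ and $\|D^2x\|_1\le|x|\le2\|x\|_2/\sqrt{n_1}$.

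Let $\mathcal E$ be the event that $\|G_j\|_\op\le3\sqrt{n_j}$ for all $j$. Then $\Pr[\mathcal E]\ge1/2$, and on $\mathcal E$,
\begin{equation}\label{eq:norm}
 \|\Psi x-Dx\|_2\le\frac{|x|}{2\sqrt L},\qquad\text{hence}\qquad\|D^2x\|_1-\tfrac12|x|\le\|x\|_Q\le\tfrac32|x| .
\end{equation}
Every $x\in\{-1,1\}^m$ has $\|D^2x\|_1=|x|=L$. So on $\mathcal E$ the unit vectors show that $\vb_m(B_1^m,Q)\ge L/2$.

An \emph{instance} is a matrix $V$ with columns $v_1,\ldots,v_t\in B_1^m$, where $t\le m+1$ is even. A \emph{$C$-halving} of $V$ is a vector $a\in\{0,\ldots,R\}^t$ with $\sum_ia_i=t/2$ and $\|V(a-\frac12\one)\|_Q\le C$.

\begin{lemma}\label{lem:halving}
There is a universal $C$ such that, for each fixed instance $V$, the probability that $\mathcal E$ holds and $V$ has no $C$-halving is at most $\exp(-m^{1.8})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(B)]
We first find a small net for the instances. Let $T:=\lceil m^{2/3}\rceil$. Given $V$, let $V_1$ retain the $T$ entries of largest absolute value in each column. Then $V-V_1$ has entries of size at most $1/T$, so its squared Frobenius norm is at most $t/T$. Its best approximation $V_2$ of rank at most $T$ therefore satisfies $\|V-V_1-V_2\|_\op\le\sqrt t/T\lesssim m^{-1/6}$.

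Recording $t$, the matrix $V_1$ and a singular value decomposition of $V_2$ to precision $m^{-10}$ takes $O(mT\log m)$ bits. Choose one instance for each record that occurs. This gives $\exp(O(m^{5/3}\log m))$ instances, and every instance is within $O(m^{-1/6})$ of one of them in operator norm.

By Lemma~\ref{lem:halving} and a union bound, we can fix the matrices $G_j$ so that $\mathcal E$ holds and every instance in the net has a $C$-halving. By \eqref{eq:norm}, passing to a nearby instance changes the error by $O(n_1^{-1/2}m^{-1/6}R\sqrt m)=o(1)$. Hence every instance has a $(C+1)$-halving.

Now let $X\subseteq B_1^m$ and $z\in\conv(X)$. Write $kz=\sum_{i=1}^{m+1}\lambda_iv_i$ with $v_i\in X$, $\lambda\ge0$ and $\sum_i\lambda_i=k$. By continuity we may assume that $\lambda$ is dyadic. If $\lambda\in2^{-\ell}\Z^{m+1}$ with $\ell\ge1$, then the indices for which $2^\ell\lambda_i$ is odd form an instance. Take a halving $a$ of it, and add $2^{-\ell}(2a-\one)$ on these indices. The new weights are nonnegative multiples of $2^{-(\ell-1)}$ with sum $k$, and the error is at most $2^{1-\ell}(C+1)$. Summing over $\ell$ gives $k\,\ac_k(B_1^m,Q)\le2(C+1)$.
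\end{proof}

\subsection{Halving a fixed instance}

\begin{proof}[Proof of Lemma~\ref{lem:halving}]
Put $\eta:=L^{-3/2}$. Call level $j$ \emph{poor} if it contains a subspace $W_j$ of dimension at most $n_j/L^2$ such that every $(v_i)_{[j]}$ is within Euclidean distance $\eta$ of $W_j$. Let $J$ be the last level that is not poor, and let $J:=1$ if there is none.

If $J\ge2$, put $s:=\lfloor n_J/(2RL^2)\rfloor\ge m^{0.98}$. Choosing greedily, we can renumber the vectors so that
\begin{equation}\label{eq:GS}
 (v_i)_{[J]}\text{ has distance more than }\eta\text{ from }\mathrm{span}\{(v_{i'})_{[J]}:i'<i\}\quad\text{for all }i\le2Rs .
\end{equation}
Condition on all $G_j$ with $j\ne J$, and assume that they obey the bounds in $\mathcal E$. Write $G:=G_J$, and let $d\le2n_J/R^4$ be its number of rows.

We run $r:=\lceil m^{0.9}\rceil$ trials and expose $G$ gradually. Before each trial we have subspaces $E\subseteq\R^d$ and $F\subseteq\R^{n_J}$, initially zero, with
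\[
 \dim E\le r,\qquad\dim F\le2r,\qquad G^TE\subseteq F .
\]
The information exposed so far consists of $G^T$ on $E$ and $G$ on $F$. Each query will depend only on earlier answers. So by rotation invariance, conditionally on the past, $G\Pi_{F^\perp}=\Pi_{E^\perp}G\Pi_{F^\perp}$ is a standard Gaussian map from $F^\perp$ to $E^\perp$. A trial has four steps.

\medskip\noindent\emph{Step 1: a first solution.}
For $v\in\R^m$, let $\Gamma v$ be the concatenation of
\begin{itemize}
\item the vector $v$;
\item for each $j>J$, the coordinates of $\Pi_{W_j}v_{[j]}$ in an orthonormal basis of $W_j$, and the vector $L\,\Pi_{W_j^\perp}v_{[j]}$;
\item the coordinates of $\sqrt{n_1}\,\Pi_E\Psi v_{[<J]}$ in an orthonormal basis of $E$.
\end{itemize}
The map $v\mapsto\Psi v_{[<J]}$ does not involve $G$, and by \eqref{eq:norm} it has operator norm at most $2/\sqrt{n_1}$. Hence $\|\Gamma v_i\|_2^2\le1+1+L^3\eta^2+4=7$.

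Apply Theorem~\ref{thm:komlos} to the vectors $\Gamma(v_{2i-1}-v_{2i})$. We obtain a set $I$ with one index from each pair such that $x:=V(\one_I-\frac12\one)$ has $\|\Gamma x\|_\infty\lesssim1$. Thus $\|x_{[j]}\|_2\lesssim\sqrt{n_j}$ for all $j$, and $\|x_{[j]}\|_2\lesssim\sqrt{n_j}/L$ for $j>J$. With $y:=\Psi x_{[<J]}\in\R^d$ we get
\begin{equation}\label{eq:first}
 |x_{[\ge J]}|\lesssim1,\qquad\|y\|_2\lesssim\sqrt L,\qquad\|\Pi_Ey\|_2\lesssim\sqrt{r/n_1}\le1/L .
\end{equation}
If $J=1$, then $\one_I$ is already an $O(1)$-halving on $\mathcal E$, and no trials are needed. Assume from now on that $J\ge2$.

\medskip\noindent\emph{Step 2: exchanges.}
The set $H:=I\cap\{1,\ldots,2Rs\}$ has $Rs$ elements. Split it, in order, into $s$ groups of size $R$. A \emph{transversal} $b$ picks one element from each group, and we write $v(b):=\sum_{i\in b}v_i$.

Call a coordinate $c$ \emph{heavy} if $\sum_{i\in H}|v_i(c)|>R^2$. At most $s/R$ coordinates are heavy. Let $U\subseteq\R^m$ be spanned by the heavy coordinates, the levels before $J$, and $F$. Then $\dim U\le s/R+d+2r\le2s/R$.

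The points $\Pi_Uv(b)$ have norm at most $m$. So the transversals can be split into at most $O(mR)^{2s/R}\le2^s/(2R)$ \emph{classes}, such that within a class these points have distance at most $1/R$. At most a $1/(2R)$ fraction of the $R^s$ transversals lie in classes of size less than $(R/2)^s$.

Identify the transversals with $\Z_R^s$, and consider the $R$ shifts of a random transversal by multiples of $\one$. They partition $H$. By a union bound, we can thus partition $H$ into transversals $b_1,\ldots,b_R$ whose classes $\mathcal A_1,\ldots,\mathcal A_R$ all have size at least $(R/2)^s$.

An \emph{exchange} replaces each $b_h$ by some $b_h'\in\mathcal A_h$. It turns $\one_I$ into a vector $a\in\{0,\ldots,R\}^t$ with the same sum, and it turns $x$ into $x+u$, where $u:=\sum_h(v(b'_h)-v(b_h))$. The coordinates of $u$ that are not heavy have size at most $R^3$. Therefore
\begin{equation}\label{eq:u}
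 \|\Pi_Uu\|_2\le1,\qquad\|u\|_1\le2Rs\le n_J/L^2,\qquad\|u\|_2^2\le R^3n_J .
\end{equation}
In the same way, a single term has $\|v(b_h')-v(b_h)\|_2^2\le2R^2s+1$.

By \eqref{eq:u}, each of $|u_{[<J]}|$, $|u_{[>J]}|$ and $\|D^2u_{[J]}\|_1$ is at most $1$. Together with \eqref{eq:norm} and \eqref{eq:first}, this shows that on $\mathcal E$,
\begin{equation}\label{eq:goal}
 \|x+u\|_Q\lesssim1+\sqrt L\,\Big\|y+\frac w{n_J}Gu_{[J]}\Big\|_2 .
\end{equation}

\medskip\noindent\emph{Step 3: every large class is spread out.}
We claim that a ball of radius $\eta\sqrt{s/8}$, with any center $z$, contains $v(b)_{[J]}$ for at most $2^sR^{s/2}$ transversals $b$.

Let $S_l$ be the span of the vectors $(v_i)_{[J]}$ in the first $l$ groups, and let $\Pi_l$ project onto $S_l\cap S_{l-1}^\perp$. The vector $\Pi_lv(b)_{[J]}$ depends only on the choices in groups $l,\ldots,s$. By \eqref{eq:GS}, once the choices in the later groups are fixed, at most one choice in group $l$ gives $\|\Pi_l(v(b)_{[J]}-z)\|_2\le\eta/2$. For a point in the ball this inequality fails for at most $s/2$ values of $l$. Those values, together with the choices made there, determine $b$. This proves the claim.

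Consequently each $\mathcal A_h$ contains at least $(\sqrt R/4)^s$ transversals whose vectors $v(b)_{[J]}$ have pairwise distances at least $\eta\sqrt{s/8}$. As $F\subseteq U$, projecting onto $F^\perp$ reduces these distances by at most $1$.

\medskip\noindent\emph{Step 4: cancelling $y$.}
Write $\Pi_{E^\perp}y=\frac w{n_J}\tau\theta$ with a unit vector $\theta\in E^\perp$. By \eqref{eq:first}, $0\le\tau\lesssim Ln_J$. Expose $g:=\Pi_{F^\perp}G^T\theta$, which is a standard Gaussian vector in $F^\perp$, and put
\[
 \xi_h:=\max_{b\in\mathcal A_h}\inn g{(v(b_h)-v(b))_{[J]}} .
\]
Sudakov's inequality and Step 3 give $\E\xi_h\gtrsim\eta s\sqrt{\log R}$. On the other hand, $\E\xi_h\le2s\E\|g\|_\infty\lesssim s\sqrt{\log m}=o(n_J)$.

Each $\xi_h$ is an $O(R\sqrt s)$-Lipschitz function of $g$. So with probability at least $1-\exp(-m^{0.95})$, every $\xi_h$ is within $\eta s$ of its mean. In that case $0\le\xi_h\le n_J$ for all $h$, and
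\[
 \sum_h\xi_h\gtrsim\eta Rs\sqrt{\log R}\gtrsim\sqrt{C_0}\,Ln_J .
\]
We fix $C_0$ so large that this sum exceeds $\tau$. Use the maximizers for a suitable initial segment of the indices $h$, and keep $b'_h=b_h$ for the others. This gives an exchange with $|\tau+\inn g{u_{[J]}}|\le n_J$. If the concentration event fails, take $u:=0$. Now
\[
 y+\frac w{n_J}Gu_{[J]}=\Pi_Ey+\frac w{n_J}\Big((\tau+\inn g{u_{[J]}})\,\theta+G\Pi_Fu_{[J]}+\Pi_{\theta^\perp}G\Pi_{F^\perp}u_{[J]}\Big).
\]
Conditionally on the past, the matrix $\Pi_{\theta^\perp}G\Pi_{F^\perp}$ is independent of $g$, and hence of $u$. So with probability at least $1-e^{-d/2}$, the last vector has norm at most $2\sqrt d\,\|u\|_2\le n_J$.

Call the trial \emph{successful} if this bound and the concentration event both hold. On $\mathcal E$ we also have $\|G\Pi_Fu_{[J]}\|_2\le3\sqrt{n_J}$, by \eqref{eq:u}. After a successful trial the displayed vector thus has norm $O(1/L+w)=O(1/\sqrt L)$. By \eqref{eq:goal}, the exchange is then an $O(1)$-halving.

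To finish the trial, add $\theta$ to $E$, add $g$ and $u_{[J]}$ to $F$, and expose $G$ on the new $F$. This preserves $G^TE\subseteq F$, and the exposed information determines whether the trial succeeded. Conditionally on the past, each trial fails with probability at most $\exp(-m^{0.9})$. So all $r$ trials fail with probability at most $\exp(-m^{1.8})$.
\end{proof}

\begin{remark}
Banaszczyk and Szarek \cite{BS97} studied a lattice analogue $\alpha(P,Q)$ of $\vb(P,Q)$. It is the supremum of the covering radii, in $\|\cdot\|_Q$, of lattices that contain $m$ linearly independent vectors of $P$. Lemma~\ref{lem:volume} gives $\alpha(P,Q)\le m\,\ac_m(P,Q)$. Theorem~\ref{thm:converse}(B) therefore also shows that the ratio $\vb(P,Q)/\alpha(P,Q)$ is unbounded.
\end{remark}

\end{document}
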